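\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\mM}{\underline{M}}
\newcommand{\mA}{\underline{A}}
\newcommand{\mpi}{\underline{\pi}}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\EM}{Eilenberg-Mac Lane}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{warning}[thm]{Warning}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{The slices of an Eilenberg-Mac Lane spectrum: a simplicial proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the description, due to Hill for cyclic $p$-groups and to Ullman for all finite groups, of the slice tower of the {\EM} spectrum of a Mackey functor. After recalling the definitions, we observe that the faces of the simplex spanned by the elements of the group are slice cells. This yields the required slice-connectivity directly, with no induction on the group, no passage to quotient groups, and no geometric fixed points. We end by extracting Ullman's general connectivity criterion from the same observation.
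\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
The slice filtration of Hill, Hopkins, and Ravenel is an equivariant counterpart of the Postnikov filtration in which the spheres come from regular representations \cite{HHR}. An {\EM} spectrum $H\mM$ has only one Postnikov layer, but it can have many slices. Hill found all of them when the group is cyclic of prime-power order \cite[Theorem~5.8]{Hill}. If $F^r\mM\subseteq\mM$ consists of the elements which die on restriction to every subgroup of order at most $r$, then
\[
P^r(H\mM)\simeq H\big(\mM/F^{r+1}\mM\big)
\quad\text{and}\quad
P^r_r(H\mM)\simeq H\big(F^r\mM/F^{r+1}\mM\big).
\]
Ullman extended this to every finite group \cite[Theorem~5.3]{Ullman}.

The difficulty lies in showing that $HF^r\mM$ can be built from slice cells of dimension at least $r$. Hill does this by estimating the slice-connectivity of representation spheres and pulling slices back from quotient groups. Ullman's argument, the shortest earlier one known to us, is an induction on the order of the group. It draws on the compatibility of the slice tower with restriction, on a comparison with the regular slice filtration (a second induction), and on the behavior of that filtration under geometric fixed points \cite[\S\S3--4 and Lemma~5.1]{Ullman}. One can also quote a general characterization of slice-connectivity. Ullman proves one by duality \cite[Theorem~I.8.10]{UllmanThesis}, while Hill and Yarnall \cite[Theorems~2.5 and~2.10]{HY} and Wilson \cite[Corollary~1.58]{Wilson} use isotropy separation and geometric fixed points.

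We replace all of this by writing down the slice cells. The proof comes from two elementary observations:
\begin{enumerate}
\item the faces of the simplex with vertex set $G$ are slice cells, and those of dimension less than $r$ have stabilizers of order at most $r$, so that $HF^r\mM$ does not see them; and
\item in the representation defining a slice cell of dimension at least $r$, every subgroup of order at most $r$ fixes a non-zero vector.
\end{enumerate}
The simplification is in the first. The second is a variant of an argument of Ullman \cite[Lemma~5.2]{Ullman}, which goes back to the determination of zero slices in \cite{HHR}, and we put the two halves together just as he does.

The simplex itself is a familiar object. Its boundary, barycentrically subdivided, is used in \cite[\S3]{HHR} to compute Bredon cohomology, and its augmented chain complex is the Koszul complex of Balmer and Gallauer \cite[\S3]{BG}. The identification of its faces is close in spirit to the fact that the norm preserves wedges of regular slice cells \cite[\S4.1]{HHR}. We have not seen its faces used to bound slice-connectivity.

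In \S\ref{sec:Basics} we recall the definitions. We study the simplex in \S\ref{sec:Simplex}, and in \S\ref{sec:EM} we prove the theorem for an arbitrary finite group. Section~\ref{sec:Further}, which is not needed for the theorem, takes the method a step further. Nothing about the slice filtration is assumed beyond its definition.

\subsection{Notation}
We fix a finite group $G$ and work in the homotopy category of genuine $G$-spectra \cite{LMS}, \cite{May}, identifying a pointed $G$-space with its suspension spectrum. The letters $H$, $J$, and $K$ stand for subgroups, $i_H^\ast$ is restriction to $H$, and $\rho_H$ is the real regular representation of $H$. Mackey functors are underlined. For a space $Z$, the quotient $Z/\emptyset$ means $Z_+$.

\section{Recollections on the slice filtration}\label{sec:Basics}
A full subcategory of $G$-spectra is \emph{localizing} if it is closed under equivalences, cofibers, extensions, wedges, retracts, and directed homotopy colimits. It is then closed under suspension, but it need not be closed under desuspension.

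\begin{defn}
A slice cell is a spectrum $G_+\wedge_H S^{k\rho_H-\epsilon}$ with $k$ an integer and $\epsilon\in\{0,1\}$. Its dimension is $k|H|-\epsilon$. The slice cells of dimension at least $r$ generate a localizing subcategory, written $\tau_{\geq r}$.

We write $Y\leq r-1$ if $[Z,Y]_G=0$ for all $Z$ in $\tau_{\geq r}$. The slice section $X\to P^{r-1}(X)$ is the initial map from $X$ to such a $Y$, and the $r$-slice $P^r_r(X)$ is the fiber of the resulting map $P^r(X)\to P^{r-1}(X)$.
\end{defn}

These are the conventions of \cite{Hill}. To show that $Y\leq r-1$, it is enough to check that $[\Sigma^tZ,Y]_G=0$ for all $t\geq 0$ and all slice cells $Z$ of dimension at least $r$. Indeed, the spectra whose space of maps to $Y$ is contractible form a localizing subcategory.

Slice sections are recognized in the usual formal way.

\begin{lemma}\label{lem:Recognition}
If $X'\to X\to X''$ is a cofiber sequence with $X'$ in $\tau_{\geq r}$ and $X''\leq r-1$, then $X\to X''$ is the slice section $X\to P^{r-1}(X)$.
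\end{lemma}
\begin{proof}
If $Y\leq r-1$, then $[X',Y]_G$ and $[\Sigma X',Y]_G$ vanish, so $[X'',Y]_G\to[X,Y]_G$ is a bijection.
\end{proof}

We use three standard facts about $G$-spectra \cite{LMS}, \cite{May}.
\begin{enumerate}
\item[(a)] Induction $G_+\wedge_H(-)$ is left adjoint to $i_H^\ast$, and $G/H_+\wedge X\simeq G_+\wedge_H i_H^\ast X$.
\item[(b)] The $(-1)$-connected $G$-spectra are those equivalent to $G$-CW spectra without negative cells, so they form the localizing subcategory generated by the orbits $G/J_+$.
\item[(c)] The functor $\mM\mapsto H\mM$ takes short exact sequences to cofiber sequences. Here $\mpi_0H\mM=\mM$ and the other homotopy Mackey functors vanish, so that $[\Sigma Z,H\mM]_G=0$ for every $(-1)$-connected $Z$.
\end{enumerate}

\section{Slice-connectivity and the simplex}\label{sec:Simplex}
\subsection{Faces are slice cells}
Write $\Delta^A\subset\R^A$ for the simplex spanned by a finite set $A$, and write $L^{(j)}$ for the union of the faces of dimension at most $j$ in a simplicial complex $L$. If $G$ acts simplicially on $L$, then barycentric subdivision makes $L$ a $G$-CW complex in which every invariant simplicial subcomplex is a $G$-CW subcomplex. Inclusions of such subcomplexes are therefore $G$-cofibrations.

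\begin{warning}
The skeleta $L^{(j)}$ are always taken before subdividing, so the stabilizer of a face may permute its vertices.
\end{warning}

\begin{lemma}\label{lem:Faces}
Let $G$ act simplicially on a finite complex $L$, freely on the vertices, and let $r\geq 0$.
\begin{enumerate}
\item The stabilizer of any point of $L^{(r-1)}$ has order at most $r$.
\item If $B$ is an invariant subcomplex containing $L^{(r-1)}$, then $L/B$ is in $\tau_{\geq r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta^A$ be a face of dimension $j$, and let $H=\{g\in G\mid gA=A\}$. Since $H$ acts freely on $A$, the $H$-set $A$ consists of $k\geq 1$ copies of $H$, and
\[
j+1=k|H|.
\]
The stabilizer of an interior point of $\Delta^A$ lies in $H$, so its order is at most $j+1$. This proves (1).

Moving the barycenter to the origin makes $\Delta^A$ a compact, convex, $H$-invariant neighborhood of $0$ in the sum-zero subspace of $\R^A$. That subspace is the representation $k\rho_H-1$, so radial rescaling gives an $H$-homeomorphism
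\[
\Delta^A/\partial\Delta^A\cong S^{k\rho_H-1}.
\]
Now filter $L/B$ by the images of the skeleta. The $j$th quotient is a wedge of $j$-dimensional slice cells $G_+\wedge_HS^{k\rho_H-1}$, one for each orbit of $j$-faces not in $B$. All such faces have $j\geq r$, and $\tau_{\geq r}$ is closed under extensions. This proves (2).
\end{proof}

\subsection{The lower bound}
Let $\Delta=\Delta^G$ be the simplex with vertex set $G$, on which $G$ acts by left translation. For $r\geq 0$, put
\[
Q_r=\Delta/\Delta^{(r-1)}.
\]

\begin{prop}\label{prop:Lower}
Let $r\geq 0$, and let $X$ be a $(-1)$-connected $G$-spectrum with $i_K^\ast X\simeq\ast$ whenever $|K|\leq r$. Then $X\simeq Q_r\wedge X$, and $X$ is in $\tau_{\geq r}$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:Faces}(1), the spectrum $\Delta^{(r-1)}_+\wedge X$ is a finite extension of suspensions of spectra $G/K_+\wedge X$ with $|K|\leq r$. These are contractible by (a). Since $\Delta$ contracts equivariantly to its barycenter, we get
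\[
X\simeq\Delta_+\wedge X\simeq Q_r\wedge X.
\]
The spectra $Z$ for which $Q_r\wedge Z$ is in $\tau_{\geq r}$ form a localizing subcategory. It contains each $G/J_+$, by Lemma~\ref{lem:Faces}(2) with $L=\Delta\times G/J$ and $B=L^{(r-1)}$. By (b), it contains $X$.
\end{proof}

\section{The slices of $H\mM$ for a finite group}\label{sec:EM}
\subsection{The upper bound}
We first recall Hill's coslice filtration \cite[Definition~5.4]{Hill}.

\begin{defn}
For a Mackey functor $\mM$ and an integer $r$, let
\[
F^r\mM(G/H)=\big\{x\in\mM(G/H)\mid\Res^H_K(x)=0\text{ for all }K\subseteq H\text{ with }|K|\leq r\big\}.
\]
\end{defn}

These subgroups are visibly preserved by restriction and conjugation. They are preserved by transfers because of the double coset formula
\[
\Res^H_K\Tr_J^H(x)=\sum_{h\in K\backslash H/J}\Tr^K_{K\cap hJh^{-1}}\,c_h\Res^J_{h^{-1}Kh\cap J}(x),
\]
in which $x$ is only ever restricted to subgroups of order at most $|K|$. Hence $F^r\mM$ is a subMackey functor, and it agrees with Hill's, which is defined as the one generated by these elements. The filtration is decreasing, with $F^r\mM=\mM$ for $r\leq 0$, and
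\begin{equation}\label{eq:Vanish}
F^r\mM(G/K)=0\quad\text{whenever }|K|\leq r.
\end{equation}

\begin{prop}\label{prop:Upper}
If $r\geq 1$ and $F^r\mM=0$, then $H\mM\leq r-1$.
\end{prop}
\begin{proof}
We must show that $[S^V,i_J^\ast H\mM]_J=0$ for $V=k\rho_J-\epsilon+t$, where $t\geq 0$ and $k|J|-\epsilon\geq r$. Here $k\geq 1$, so $V$ is an actual representation of $J$. The inclusion $a\colon S^0\to S^V$ has cofiber $\Sigma S(V)_+$, where $S(V)$ is the unit sphere, so by (c) the map
\[
a^\ast\colon[S^V,i_J^\ast H\mM]_J\to\mM(G/J)
\]
is injective. If $K\subseteq J$ has order at most $r$, then
\[
\dim V^K\geq\frac{k|J|}{|K|}-\epsilon\geq\frac{r+\epsilon}{r}-\epsilon>0.
\]
The ray through a non-zero $K$-fixed vector is a $K$-equivariant null-homotopy of $a$. Thus the image of $a^\ast$ lies in $F^r\mM(G/J)$, which is zero.
\end{proof}

\subsection{The slice tower}
The two bounds now give the theorem of Hill and Ullman.

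\begin{thm}\label{thm:Main}
Let $G$ be a finite group and $\mM$ a Mackey functor for $G$. The slice tower of $H\mM$ is obtained by applying $H(-)$ to the tower of quotients of $\mM$ by its coslice filtration. For every integer $r$,
\[
P^r(H\mM)\simeq H\big(\mM/F^{r+1}\mM\big)
\quad\text{and}\quad
P^r_r(H\mM)\simeq H\big(F^r\mM/F^{r+1}\mM\big).
\]
\end{thm}
\begin{proof}
We check that Lemma~\ref{lem:Recognition} applies to the cofiber sequence
\[
HF^r\mM\to H\mM\to H\big(\mM/F^r\mM\big).
\]
For $r\leq 0$, the first term is in $\tau_{\geq r}$ by (b), and the last is contractible. Let $r\geq 1$. By \eqref{eq:Vanish}, the first term has contractible restriction to every $K$ with $|K|\leq r$, so it is in $\tau_{\geq r}$ by Proposition~\ref{prop:Lower}. Again by \eqref{eq:Vanish}, the map $\mM\to\mM/F^r\mM$ is an isomorphism at $G/K$ for every such $K$. It follows that $F^r(\mM/F^r\mM)=0$, so the last term is $\leq r-1$ by Proposition~\ref{prop:Upper}.

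Hence $P^{r-1}(H\mM)\simeq H(\mM/F^r\mM)$ under $H\mM$ for all $r$. The map $P^r(H\mM)\to P^{r-1}(H\mM)$ is the unique map under $H\mM$, so it is induced by the quotient map $\mM/F^{r+1}\mM\to\mM/F^r\mM$. Its fiber is $H(F^r\mM/F^{r+1}\mM)$.
\end{proof}

In particular, the $r$-slice is contractible unless $G$ has a subgroup of order $r+1$. For $G=C_{p^n}$ this leaves $r=p^k-1$ with $0\leq k\leq n$, and the theorem is exactly \cite[Theorem~5.8]{Hill}. The statement about pullbacks from which that result was derived \cite[Corollary~4.10]{Hill} now becomes a consequence.

\begin{cor}
Let $N$ be normal in $G$, and let $\mM$ be a Mackey functor for $G/N$ with injective restriction maps. Let $\phi_N^\ast\mM$ be its pullback to $G$, whose value at $G/H$ is $\mM\big((G/N)/(H/N)\big)$ if $N\subseteq H$ and zero otherwise. Then $H\phi_N^\ast\mM$ is an $(|N|-1)$-slice.
\end{cor}
\begin{proof}
The pullback vanishes at subgroups of order less than $|N|$, so $F^{|N|-1}\phi_N^\ast\mM=\phi_N^\ast\mM$. Its non-zero values restrict injectively to $N$, so $F^{|N|}\phi_N^\ast\mM=0$.
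\end{proof}

\subsection{An example}
Let $\mA$ be the Burnside Mackey functor. A virtual $K$-set is zero exactly when all of its marks (the cardinalities of its fixed sets) are zero. Hence $F^r\mA(G/H)$ consists of the virtual $H$-sets whose marks vanish at all subgroups of order at most $r$.

Take $G=\Sigma_3$, the smallest group with a non-normal subgroup. The following table lists a basis of $\mA(G/G)$ together with its marks.
\[
\begin{array}{l|cccc}
 & \{e\} & C_2 & C_3 & G\\ \hline
1 & 1&1&1&1\\
2-[G/C_3] & 0&2&0&2\\
1+[G/C_3]-[G/C_2] & 0&0&3&1\\
2-[G/C_3]-2[G/C_2]+[G/\{e\}] & 0&0&0&2
\end{array}
\]
The non-trivial slices of $H\mA$ are therefore those in dimensions $0$, $1$, $2$, and $5$. At $G/G$, each of the corresponding Mackey functors is infinite cyclic, and the four rows give generators, in that order.

\section{Further along the coast}\label{sec:Further}
We close with two observations about the spaces $Q_r$. The first is that joins of simplices recover Ullman's sufficient condition for slice-connectivity \cite[Theorem~I.8.10]{UllmanThesis}, \cite[Theorem~2.10]{HY}. Those sources use the regular slice filtration, and we translate to our indexing.

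\begin{prop}
Let $r\geq 0$. If $\mpi_i(X)(G/H)=0$ whenever $(i+1)|H|\leq r$, then $X$ is in $\tau_{\geq r}$.
\end{prop}
\begin{proof}
The spectrum $X$ is $(-1)$-connected. Its Postnikov tower makes it a finite extension of spectra $\Sigma^iY_i$ for $0\leq i\leq r$, where $Y_i=H\mpi_i(X)$ for $i<r$ and $Y_r$ is $(-1)$-connected. Fix $i$, and let $s=\lfloor r/(i+1)\rfloor$. Then $Y_i$ has contractible restriction to every subgroup of order at most $s$ (there are none if $i=r$). Repeated use of Proposition~\ref{prop:Lower} gives
\[
\Sigma^iY_i\simeq\Sigma^iQ_s^{\wedge(i+1)}\wedge Y_i.
\]

Let $L$ be the simplex spanned by $i+1$ disjoint copies of $G$, and let $B$ be the subcomplex of faces having at most $s$ vertices in some copy. Join coordinates identify $L\setminus B$ with the product of $(\Delta\setminus\Delta^{(s-1)})^{i+1}$ and an open $i$-simplex with trivial action. Taking one-point compactifications, we find $L/B\cong\Sigma^iQ_s^{\wedge(i+1)}$. A face not in $B$ has at least $(i+1)(s+1)>r$ vertices, so $B$ contains $L^{(r-1)}$. Lemma~\ref{lem:Faces}(2), applied to $B\times G/J\subseteq L\times G/J$, puts $(L/B)\wedge G/J_+$ in $\tau_{\geq r}$ for every $J$. By (b), $(L/B)\wedge Y_i$ is in $\tau_{\geq r}$ as well.
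\end{proof}

The second observation places $Q_r$ among known objects.

\begin{remark}
The $H$-fixed points of $\Delta$ form a simplex with one vertex for each $H$-orbit in $G$, and $\Delta^{(r-1)}$ meets it in the faces with at most $m=\lfloor r/|H|\rfloor$ vertices. So the $H$-fixed points of $Q_r$ are equivalent to a wedge of $\binom{[G:H]-1}{m}$ spheres of dimension $m$. For $0\leq r<|G|$, this says that $Q_r$ is an isotropic slice $r$-sphere in the sense of Wilson \cite{Wilson}, who constructs such spheres inductively. The case $r=1$, the cofiber of $G_+\to S^0$, is one of his examples.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BG}
P.~Balmer and M.~Gallauer, \emph{Finite permutation resolutions}, Duke Math. J. \textbf{172} (2023); arXiv:2009.14091.

\bibitem{Hill}
M.~A. Hill, \emph{The equivariant slice filtration: a primer}, Homology Homotopy Appl. \textbf{14} (2012), no.~2, 143--166.

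\bibitem{HHR}
M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. (2) \textbf{184} (2016), no.~1, 1--262.

\bibitem{HY}
M.~A. Hill and C.~Yarnall, \emph{A new formulation of the equivariant slice filtration with applications to $C_p$-slices}, Proc. Amer. Math. Soc. \textbf{146} (2018), no.~8, 3605--3614.

\bibitem{LMS}
L.~G. Lewis, Jr., J.~P. May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Mathematics, vol.~1213, Springer-Verlag, 1986.

\bibitem{May}
J.~P. May, \emph{Equivariant homotopy and cohomology theory}, CBMS Regional Conference Series in Mathematics, vol.~91, American Mathematical Society, 1996.

\bibitem{Ullman}
J.~Ullman, \emph{On the slice spectral sequence}, Algebr. Geom. Topol. \textbf{13} (2013), no.~3, 1743--1755.

\bibitem{UllmanThesis}
J.~Ullman, \emph{On the regular slice spectral sequence}, Ph.D. thesis, Massachusetts Institute of Technology, 2013.

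\bibitem{Wilson}
D.~Wilson, \emph{On categories of slices}, arXiv:1711.03472.

\end{thebibliography}

\end{document}
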